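\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dt}{\Delta t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Existence of a weak solution for a compressible fluid interacting with an undamped nonlinear shell for every $\gamma>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

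\begin{abstract}
We consider the three-dimensional isentropic Navier--Stokes equations in a domain bounded by a purely elastic shell which moves in the normal direction. The elastic energy may be the nonlinear or the linear Koiter energy, or that of a Kirchhoff, von K\'arm\'an or Berger plate. Weak solutions were known for adiabatic exponents $\gamma>12/7$, a range which excludes the monatomic gas. We construct them for every $\gamma>3/2$ and all data of finite energy, up to the time at which the geometry degenerates. We also prove that the density of every weak solution has improved integrability up to the moving boundary, although this boundary need not be Lipschitz. The solutions come from a hybrid splitting scheme, in which a time-continuous Galerkin problem for the shell alternates with a fluid problem in a frozen geometry. The threshold $12/7$ is removed by test functions which, at distance $d$ from the shell, depend only on the displacement smoothed at scale $d$.
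\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} fluid-structure interaction, compressible viscous fluid, nonlinear Koiter shell, operator splitting, weak solution

\noindent\textbf{AMS Mathematical Subject classification (2020):} 35Q30, 35D30, 74F10, 74K25, 76N10}

\section{Introduction}

For incompressible fluids, weak solutions with an elastic boundary were constructed by Chambolle et al.\ \cite{CDEG} and Grandmont \cite{Gr} for plates, by Lengeler and R\r u\v zi\v cka \cite{LR} for linear Koiter shells, and by Muha and Schwarzacher \cite{MS} for nonlinear ones. Muha and \v Cani\'c \cite{MC} based the construction on operator splitting. Trifunovi\'c and Wang \cite{TW} turned the splitting into a hybrid scheme, whose structure step is a Galerkin system in continuous time, in order to treat nonconvex plate energies.

For a compressible fluid with pressure $\rho^\gamma$ in a fixed domain, the theory of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} covers $\gamma>3/2$. With an elastic boundary this range has not been reached. Breit and Schwarzacher \cite{BS1} treated linear Koiter shells for $\gamma>12/7$. The same bound is required in \cite{TW2} for nonlinear thermoelastic plates, and in \cite{BS2} for heat-conducting fluids and nonlinear Koiter shells. M\'acha et al.\ \cite{MMNRT} reach the monatomic exponent $5/3$ if viscoelasticity or rotational inertia is added to the shell, and need $\gamma>12/7$ otherwise. For slip coupling, Liu, Mitra and Ne\v casov\'a \cite{LMN} obtain $\gamma>3/2$ with damping and $\gamma>12/7$ without it. Recent preprints go below $3/2$ on domains without boundary, see \cite{HPZ} for $\gamma>4/3$ on the torus and also \cite{LZ}.

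The number $12/7$ arises as follows. To exclude concentration of the pressure at the shell \cite{BS1}, and to obtain compactness for the shell \cite{BS2}, one uses test functions whose time derivative behaves like the shell velocity $\partial_t\eta$. Being a trace, $\partial_t\eta$ is controlled in $L^2_tL^s$ only for $s<4$. It is paired with $\rho u$, which leads to the condition $\frac1\gamma+\frac16+\frac14<1$.

In this paper we prove existence for \textbf{every $\gamma>3/2$, with no damping or regularization of the shell}, for a class of energies containing the nonlinear Koiter energy. To our knowledge the range $3/2<\gamma\le12/7$ is new even for linear shells, and the improved integrability of the density up to the shell is new in this model for every $\gamma$.

Our construction uses the hybrid scheme of \cite{TW}. Its structure step obeys the exact chain rule, so the discrete energy telescopes without any convexity, and it keeps the geometry smooth for the fluid step. As in \cite{TW2,MMNRT}, the fluid step is an evolution problem, and following \cite{FKNNS,MMNRT} we pose it in a large ball with a small viscosity outside the shell. The new ingredient is a family of cut-off functions $\zeta_d$ built from the displacement smoothed at scale $d$, in the spirit of the regularized distance \cite{St}. Smoothing raises the integrability of $\partial_t\eta$ from $4^-$ to $6^-$, and the cost is paid by the thinness of the layer where $\zeta_d$ varies. These functions replace the boundary test function of Kuku\v cka \cite{Ku} used in \cite{BS1}. They also yield an extension operator, with which the elastic force is identified by a Minty--Browder argument.

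\section{Preliminaries and main result}
This section fixes the model, the geometric notation and the assumptions on the elastic energy. It ends with the notion of solution and the main theorem.

\subsection{Model description}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Sigma$ and outer unit normal $\nu$. The shell occupies a nonempty relatively open set $\Gamma\subset\Sigma$, and $\Gamma=\Sigma$ is allowed. Functions on $\Gamma$ are extended by zero. The space $H_0^2(\Gamma)$ is the closure of $C_c^\infty(\Gamma)$ in $H^2(\Sigma)$, and $H^{-2}(\Gamma)$ is its dual. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Sigma)$. For $y\in\Sigma$ and $z\in\R$ put
\[
\Phi(y,z)=y+z\nu(y),\qquad J(y,z)=\det\big(I+zD\nu(y)\big),\qquad \Phi_\eta(y)=\Phi(y,\eta(y)).
\]
The fluid fills the domain $\Omega_{\eta(t)}$ enclosed by $\Phi_{\eta(t)}(\Sigma)$. We set
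\[
Q_\eta=\{(t,x):0<t<T,\ x\in\Omega_{\eta(t)}\},\qquad \cI_\eta=\{(t,x):0\le t\le T,\ x\in\partial\Omega_{\eta(t)}\}.
\]

The \textbf{fluid} has density $\rho$, velocity $u$ and momentum $m=\rho u$. In $Q_\eta$,
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tm+\dv\bT=0,\qquad \bT=\rho u\otimes u+\rho^\gamma I-\bS(\nabla u),
\end{equation}
where $\bS(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,I$ with $\mu>0$ and $2\mu+3\lambda\ge0$. Note that $|\bS(\nabla u)|^2\le C\,\bS(\nabla u):\nabla u$.

The \textbf{shell} has elastic energy $K$ and is clamped, that is, $\eta(t)\in H_0^2(\Gamma)$. The \textbf{coupling} conditions are
\begin{align}
u\circ\Phi_\eta&=\partial_t\eta\,\nu&&\text{on }\Sigma,\label{kin}\\
\partial_t^2\eta+K'(\eta)&=S^\eta\,\big[(\rho^\gamma I-\bS(\nabla u))n^\eta\big]\circ\Phi_\eta\cdot\nu&&\text{on }\Gamma,\label{dyn}
\end{align}
where $n^\eta$ is the outer unit normal of $\Omega_\eta$ and $S^\eta$ is the area element of $\Phi_\eta$. The initial data are
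\begin{equation}\label{data}
(\rho,m,\eta,\partial_t\eta)(0)=(\rho_0,m_0,\eta_0,v_0).
\end{equation}

\subsection{The energy of smooth solutions}
Testing \eqref{NS} with $u$ and \eqref{dyn} with $\partial_t\eta$ shows that smooth solutions satisfy, with equality,
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_{\Omega_\eta}\bS(\nabla u):\nabla u\le E(0),\qquad
E=\int_{\Omega_\eta}\Big(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\|\partial_t\eta\|^2+K(\eta).
\end{equation}
Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise. With this convention the fluid energy is convex and lower semicontinuous in $(\rho,m)$.

\subsection{Collars and functional setting}
A \emph{collar} consists of $\bar\eta\in C^\infty(\Sigma)$, a number $L\in(0,1]$ and a bounded smooth domain $D$ with the following properties. The map $\Phi$ is a diffeomorphism, with $J>0$, on a neighbourhood of $\{|z-\bar\eta(y)|\le4L\}$. In the coordinates $(y,z)$ on $\cN=\Phi(\{|z-\bar\eta|<4L\})$, one has $\partial D=\{z=\bar\eta\}$ and $D\cap\cN=\{z<\bar\eta\}$. On $\cN$ we have $dx=J\,dz\,dy$ and $\partial_z=\nu\cdot\nabla$.

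A continuous $\eta$ \emph{lies in the collar} if $\|\eta-\bar\eta\|_\infty\le2L$. In that case
\[
\Omega_\eta=(D\setminus\cN)\cup\{x\in\cN:z<\eta(y)\}.
\]
We call $\eta$ \emph{admissible} if $\|\eta-\bar\eta\|_\infty<L$ for some collar. Small displacements are admissible. So is every $\eta$ lying in a collar, as one sees by passing to a thinner collar.

Given a collar, we fix a ball $B\supset\ov{D\cup\cN}$ and the vector field $e=\chi\nu$. Here $\chi\in C_c^\infty(\cN)$, $0\le\chi\le1$, and $\chi=1$ where $|z-\bar\eta|\le3L$. The depth below the shell is
\[
\ell_\eta=\eta(y)-z\ \text{ in }\cN,\qquad \ell_\eta=+\infty\ \text{ in }D\setminus\cN,\qquad \ell_\eta=-\infty\ \text{ elsewhere}.
\]
We also fix $G\in C^\infty(\R)$ with $G=0$ on $[-\infty,\frac12]$, $G'>0$ on $(\frac12,3)$ and $G=1$ on $[3,\infty]$. The letter $d$ always denotes a number in $(0,L/4]$. We abbreviate $L^a(0,T;L^b)$ to $L^aL^b$, and $C_w$ stands for weakly continuous functions of $t\in[0,T]$.

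Since $\gamma>3/2$, we can fix exponents such that
\begin{equation}\label{exp}
4<r<6,\qquad 6\le q<\infty,\qquad \frac1\gamma+\frac2r+\frac1q\le1,\qquad \frac{2r}3<s<4 .
\end{equation}

For $u\in H^1(\Omega_\eta)$, the trace $u\circ\Phi_\eta$ is the limit of $u(\Phi(y,z))$ as $z\uparrow\eta(y)$, which exists for a.e.\ $y$. Part (1) of the next lemma is known \cite{LR}. Part (2) is a curved, compressible version of the Korn equality in \cite{CDEG}.

\begin{lem}\label{korn}
Let $\eta$ lie in a collar, $\|\eta\|_{H^2}\le M$, $u\in H^1(\Omega_\eta)$ and $v=u\circ\Phi_\eta$.
\begin{enumerate}
\item[(1)] $\|u\|_{L^r(\Omega_\eta)}+\|v\|_{L^s(\Sigma)}+\|v\|_{H^{1/4}(\Sigma)}\le C(M)\big(\|\nabla u\|_{L^2(\Omega_\eta)}+\|v\|\big)$.
\item[(2)] If $v=f\nu$, and $\eta$ and $f$ are smooth, then
\[
\int_{\Omega_\eta}\bS(\nabla u):\nabla u=\int_{\Omega_\eta}\big(\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2\big)-\mu\int_\Sigma f^2\,\partial_zJ(y,\eta)\,dy .
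\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $z\mapsto z+\big(1+\frac{z-\bar\eta}{3L}\big)_+(\eta-\bar\eta)$, extended by the identity, is a homeomorphism $\Psi:D\to\Omega_\eta$. Its Jacobian is bounded above and away from zero. Moreover $|\nabla\Psi|\le C(1+|\nabla\eta|)$, which is bounded in every $L^b$ with $b<\infty$. Hence $\|\nabla(u\circ\Psi)\|_{L^a(D)}\le C\|\nabla u\|_{L^2(\Omega_\eta)}$ for each $a<2$. Take $a$ close to $2$. The Poincar\'e inequality with boundary term, and the Sobolev and trace embeddings in $D$, give the claim.

(2) The field $\nabla u:\nabla u^\top-(\dv u)^2=\dv(u\cdot\nabla u-u\dv u)$ is a null Lagrangian, so its integral depends only on the trace of $u$. We compute it for $U=fe$. Near $\partial\Omega_\eta$ we have $U\cdot\nabla U=0$ and $\dv U=f\partial_zJ/J$. Since $\nu\cdot n^\eta\,dS=J\,dy$, the integral equals $-\int_\Sigma f^2\partial_zJ(y,\eta)\,dy$.
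\end{proof}

\begin{lem}\label{cut}
Let $\eta\in L^\infty H^2\cap W^{1,\infty}L^2$ lie in a collar, and let $u,\nabla u\in L^2(Q_\eta)$ satisfy \eqref{kin}. Then $(\partial_t+u\cdot\nabla)G(\ell_\eta/d)\to0$ in $L^1(Q_\eta)$ as $d\to0$. If $\eta$ is Lipschitz and $u\in L^2(0,T;H^1(B))$, then also $(\partial_t+u\cdot\nabla)G(-\ell_\eta/d)\to0$ in $L^2((0,T)\times B)$.
\end{lem}
\begin{proof}
Since $\nu\cdot\nabla\ell_\eta=-1$, we have $(\partial_t+u\cdot\nabla)\ell_\eta=(u-\partial_t\eta\,\nu)\cdot\nabla\ell_\eta$. Integration in $z$ bounds the $L^2$ norm of $d^{-1}(u-\partial_t\eta\,\nu)$ on the layer $\{0<\pm\ell_\eta<3d\}$ by a constant times that of $\nabla u$ on the same layer. The latter tends to zero. Finally, $\nabla\ell_\eta$ is in $L^2$ in the first case and in $L^\infty$ in the second.
\end{proof}

We make the following assumptions on $K:H_0^2(\Gamma)\to\R$.
\begin{enumerate}
\item[(A1)] $K$ is of class $C^1$, and $K':H_0^2(\Gamma)\to H^{-2}(\Gamma)$ is Lipschitz on bounded sets.
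\item[(A2)] $K$ is bounded below. For every $R>0$, the set of $\eta$ with $K(\eta)\le R$, $\|\eta\|\le R$ and $J(\cdot,\eta)\ge1/R$ is bounded in $H^2$.
\item[(A3)] For every $R>0$ there are $c,C>0$ such that
\[
\langle K'(\eta_1)-K'(\eta_2),\eta_1-\eta_2\rangle\ge c\|\eta_1-\eta_2\|_{H^2}^2-C\|\eta_1-\eta_2\|^2
\]
whenever $\|\eta_i\|_{H^2}\le R$ and $J(\cdot,\eta_i)\ge1/R$ for $i=1,2$.
\end{enumerate}

\begin{rem}\label{lsc}
(1) After adding a constant we assume $K\ge0$. The displacements in a closed ball of $H_0^2(\Gamma)$ which lie in a given collar form a closed convex set. By (A3), $K+C\|\cdot\|^2$ is convex on this set, so $K$ is weakly lower semicontinuous there.

(2) Weak continuity of $K'$ is not assumed, so quasilinear models are allowed. Examples are given in Appendix A.
\end{rem}

\subsection{The weak formulation and main result}
\begin{mydef}[\textbf{Weak solution}]\label{def}
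A triple $(\rho,u,\eta)$ is a weak solution of \eqref{NS}--\eqref{data} on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(1)] $\eta\in C_wH_0^2(\Gamma)$, $\partial_t\eta\in C_wL^2(\Gamma)$, and every $\eta(t)$ is admissible. The functions $0\le\rho\in C([0,T];L^1(\R^3))$ and $m\in C_wL^{2\gamma/(\gamma+1)}(\R^3)$ vanish outside $\Omega_{\eta(t)}$. Moreover $u,\nabla u\in L^2(Q_\eta)$ and $m=\rho u$ a.e.
\item[(2)] Conditions \eqref{kin} and \eqref{data} hold, and \eqref{energy} holds for all $t\in[0,T]$.
\item[(3)] In $\mathcal D'((0,T)\times\R^3)$,
\begin{equation}\label{ren}
\partial_tb(\rho)+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0
\end{equation}
for $b(\rho)=\rho$, and for all $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported.
\item[(4)] For all $t\in[0,T]$,
\begin{equation}\label{weak}
\Big[\int_{\Omega_\eta}m\cdot\varphi+(\partial_t\eta,\psi)\Big]_0^t=\int_0^t\!\!\int_{\Omega_\eta}\big(m\cdot\partial_t\varphi+\bT:\nabla\varphi\big)+\int_0^t\big((\partial_t\eta,\partial_t\psi)-\langle K'(\eta),\psi\rangle\big)
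\end{equation}
for every Lipschitz field $\varphi$ on $[0,T]\times\R^3$ and every $\psi\in L^\infty H_0^2(\Gamma)$ with $\varphi\circ\Phi_\eta=\psi\nu$.
\end{enumerate}
\end{mydef}
The functions $\psi$ in (4) are automatically continuous and satisfy $|\partial_t\psi|\le C(1+|\partial_t\eta|)$.

\begin{thm}[\textbf{Main Theorem}]\label{main}
Let $\gamma>3/2$ and let $K$ satisfy (A1)--(A3). Let $\eta_0\in H_0^2(\Gamma)$ be admissible and $v_0\in L^2(\Gamma)$. Let $\rho_0\ge0$ and $m_0$ vanish outside $\Omega_{\eta_0}$, and assume $E(0)<\infty$.
\begin{enumerate}
\item[(1)] There are $T^*\in(0,\infty]$ and a triple $(\rho,u,\eta)$ which is a weak solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, the geometry degenerates: either $\liminf_{t\uparrow T^*}\min_yJ(y,\eta(t,y))=0$, or $\eta(t)$ converges uniformly to some $\eta_*$ for which $\Phi_{\eta_*}$ is not injective.
\item[(2)] There is $\kappa=\kappa(\gamma)>0$ such that every weak solution on $[0,T]$ satisfies $\rho\in L^{\gamma+\kappa}(Q_\eta)$.
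\end{enumerate}
\end{thm}

The splitting scheme is set up in Section 3. Section 4 contains the pressure estimates and the convergence of the approximations. In Section 5 we build the test functions, identify the elastic force and determine the life span.

\section{Construction of approximate solutions}
Here we define the two sub-problems, solve them, and record the estimates which survive the splitting. We fix a collar with $\|\eta_0-\bar\eta\|_\infty<L$.

\subsection{Formulation of the approximate problems}
Choose finite-dimensional spaces $X_1\subset X_2\subset\dots\subset C_c^\infty(\Gamma)$ whose union is dense in $H_0^2(\Gamma)$. Let $P_k$ be the $L^2$ projection onto $X_k$. Fix $\beta>\max\{12,\gamma\}$ and, for $k\ge4/L$, put
\[
p_k(\rho)=\rho^\gamma+\frac{\rho^\beta}k,\qquad
F_k(\rho,m)=\int_B\Big(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}+\frac{\rho^\beta}{k(\beta-1)}\Big),\qquad
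a_\eta=1-\Big(1-\frac1k\Big)G(-k\ell_\eta).
\]
The viscosity weight satisfies $1/k\le a_\eta\le1$, $a_\eta=1$ in $\Omega_\eta$, and $\int_{B\setminus\Omega_\eta}a_\eta\le C/k$.

Take $\eta_{0,k}\in X_k$ converging to $\eta_0$ in $H^2$. Let $(\rho_{0,k},m_{0,k})$ equal $(\rho_0,m_0)$ on $\Omega_{\eta_{0,k}}\cap\{\rho_0\le k^{1/(2\beta)}\}$, and zero elsewhere. Then
\[
E_k^0:=F_k(\rho_{0,k},m_{0,k})+\tfrac12\|P_kv_0\|^2+K(\eta_{0,k})\to E(0).
\]
We only consider $k$ so large that $E_k^0\le E(0)+1$ and $\|\eta_{0,k}-\bar\eta\|_\infty<L$.

Let $\dt=T/N$, $t_n=n\dt$ and $I_n=[t_n,t_{n+1}]$. We start from $\eta^0=\eta_{0,k}$, $v^0=(P_kv_0)\nu$ and $(\rho,m)(0)=(\rho_{0,k},m_{0,k})$. Suppose that $\eta^n\in X_k$, $v^n\in L^2(\Sigma;\R^3)$ and $(\rho,m)(t_n)$ are known.

\subsubsection{The structure sub-problem (SSP)}
Find $\eta\in C^1(I_n;X_k)$ with $\eta(t_n)=\eta^n$ and
\begin{equation}\label{SSP}
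\Big(\frac{\partial_t\eta-v^n\cdot\nu}{\dt},\psi\Big)+\langle K'(\eta),\psi\rangle=0\qquad\text{for all }\psi\in X_k .
\end{equation}
This is the structure step of \cite{TW}. It passes two time-independent quantities to the fluid:
\[
\eta^{n+1}=\eta(t_{n+1}),\qquad w^{n+1}=(\eta^{n+1}-\eta^n)/\dt .
\]

\subsubsection{The fluid sub-problem (FSP)}
Find $u\in L^2(I_n;H_0^1(B))$, $0\le\rho\in C_w(I_n;L^\beta(B))$ and $m=\rho u\in C_w(I_n;L^{2\beta/(\beta+1)}(B))$ with the given values at $t_n$. After extension by zero, they are to solve the continuity equation in $\R^3$. With
\[
v=u\circ\Phi_{\eta^{n+1}},\qquad \bT=\rho u\otimes u+p_k(\rho)I-a_{\eta^{n+1}}\bS(\nabla u),
\]
we also require
\begin{equation}\label{FSP}
\Big[\int_Bm\cdot\varphi\Big]_{t_n}^{t_{n+1}}+\int_{I_n}\Big(\frac{v-w^{n+1}\nu}{\dt},\varphi\circ\Phi_{\eta^{n+1}}\Big)=\int_{I_n}\!\int_B\big(m\cdot\partial_t\varphi+\bT:\nabla\varphi\big)
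\end{equation}
for all Lipschitz $\varphi$ with compact support in $I_n\times B$. The fluid returns the average $v^{n+1}=\frac1{\dt}\int_{I_n}v\,dt$.

Since $\beta\ge2$, the DiPerna--Lions theory \cite{DL} shows that such a $\rho$ satisfies \eqref{ren} and is continuous in time with values in $L^1$.

\subsection{Solvability and discrete energy estimates}
\begin{lem}\label{ssp}
(SSP) has a unique solution. For $t\in I_n$,
\begin{equation}\label{e1}
K(\eta(t))+\frac1{2\dt}\int_{t_n}^t\big(\|\partial_t\eta\|^2+\|\partial_t\eta\,\nu-v^n\|^2\big)\le K(\eta^n)+\frac12\|v^n\|^2 .
\end{equation}
\end{lem}
\begin{proof}
By (A1), \eqref{SSP} is an ordinary differential equation with a locally Lipschitz right-hand side. The choice $\psi=\partial_t\eta$ gives
\[
\frac d{dt}K(\eta)+\frac1{2\dt}\big(\|\partial_t\eta\|^2+\|\partial_t\eta\,\nu-v^n\|^2-\|v^n\|^2\big)=0 .
\]
This proves \eqref{e1}. Since $K\ge0$, it also excludes blow-up on $I_n$.
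\end{proof}

\begin{lem}\label{fsp}
If $\eta^{n+1}$ lies in the collar and $F_k(\rho,m)(t_n)<\infty$, then (FSP) has a solution such that, for all $t\in I_n$,
\begin{multline}\label{e2}
F_k(\rho,m)(t)+\int_{t_n}^t\!\int_Ba_{\eta^{n+1}}\bS(\nabla u):\nabla u+\frac1{2\dt}\int_{t_n}^t\big(\|v\|^2+\|v-w^{n+1}\nu\|^2\big)\\
\le F_k(\rho,m)(t_n)+\frac12\|w^{n+1}\|^2 .
\end{multline}
\end{lem}
This is a problem in a fixed ball with a large pressure exponent. The proof is in Appendix B.

\begin{lem}\label{disc}
There is $T>0$, depending only on the collar and on an upper bound for $E(0)$, such that the scheme is defined on $[0,T]$ for all $k$ and $N$. The displacement lies in the collar, and $\|\eta(t)\|_{H^2}$ and $F_k(\rho,m)(t)$ are bounded uniformly in $t,k,N$. Moreover, $E^n=F_k(\rho,m)(t_n)+\frac12\|v^n\|^2+K(\eta^n)$ satisfies
\begin{equation}\label{e3}
E^n+\sum_{i<n}\int_{I_i}\Big(\int_Ba_{\eta^{i+1}}\bS(\nabla u):\nabla u+\frac{\|v-w^{i+1}\nu\|^2}{2\dt}\Big)\le E_k^0 .
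\end{equation}
\end{lem}
\begin{proof}
By Jensen's inequality, $\|w^{n+1}\|^2\le\frac1{\dt}\int_{I_n}\|\partial_t\eta\|^2$ and $\|v^{n+1}\|^2\le\frac1{\dt}\int_{I_n}\|v\|^2$. Adding \eqref{e1} and \eqref{e2} therefore gives \eqref{e3} for as long as the scheme is defined. It also gives
\[
F_k(\rho,m)(t)\le E_k^0,\qquad K(\eta(t))\le E_k^0,\qquad \int_{I_n}\|\partial_t\eta\|^2\le2\dt\,E_k^0 .
\]
In particular $\|\eta(t)-\eta^0\|\le T\sqrt{2E_k^0}$. While $\eta$ lies in the collar, (A2) bounds it in $H^2$. The inequality $\|f\|_\infty\le C\|f\|^{1/2}\|f\|_{H^2}^{1/2}$ then yields $\|\eta(t)-\eta^0\|_\infty\le CT^{1/2}$. Choose $T$ with $CT^{1/2}\le L/2$. By continuity $\eta$ cannot leave the collar during a structure step, so the next fluid step can always be carried out.
\end{proof}

\subsection{The two shell velocities and the total momentum}
\begin{lem}\label{mis}
For $t\in I_n$ we have $\|\partial_t\eta(t)-P_k(v^n\cdot\nu)\|\le C_k\dt$. For every $\psi\in X_k$,
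\begin{equation}\label{mom}
(v^n\cdot\nu,\psi)+\int_Bm(t_n)\cdot\psi e=(v_0,\psi)+\int_Bm_{0,k}\cdot\psi e+\int_0^{t_n}\Big(\int_B\bT:\nabla(\psi e)-\langle K'(\eta),\psi\rangle\Big).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from \eqref{SSP}, because $K'(\eta)$ is bounded in $H^{-2}$ and $X_k$ has finite dimension. For the second, integrate \eqref{SSP} over $I_n$ and add \eqref{FSP} with $\varphi=\psi e$. The coupling terms are $(w^{n+1}-v^n\cdot\nu,\psi)$ and $(v^{n+1}\cdot\nu-w^{n+1},\psi)$. Their sum telescopes in $n$.
\end{proof}

\section{Convergence of the approximate solutions}
We first let $N\to\infty$ and then $k\to\infty$. The interior arguments are common to both limits and are collected in Section 4.1. The estimate at the shell which is uniform in $k$ is proved in Section 4.3.

\subsection{Weak and strong convergence away from the shell}
Let $p=\rho^\gamma+\delta\rho^\beta$ with $0\le\delta\le1$, and let $U\subset(0,T)\times B$ be open. We call $(\rho,u)$ \emph{$M$-bounded on $U$} if $0\le\rho\in C([0,T];L^1)$ vanishes outside $U$, $m=\rho u$ is weakly continuous in time, Definition \ref{def}(3) holds, and
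\[
\|p+\rho|u|^2\|_{L^\infty L^1}+\|1_Uu\|_{L^2L^r}+\|\nabla u\|_{L^2(U)}\le M .
\]
By \eqref{exp} and H\"older's inequality this implies
\begin{equation}\label{hol}
\|\rho u\|_{L^\infty L^{2\gamma/(\gamma+1)}}+\|\rho u\|_{L^2L^{r'}}+\|\rho|u|^2\|_{L^1L^{q'}}\le C(M).
\end{equation}
By interpolation, $\rho|u|^2$ is also bounded in $L^b((0,T)\times B)$ for some $b>1$. We say that the \emph{momentum equation holds in $O\subset U$ with weight $a$}, where $0\le a\le1$, if
\[
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv(a\bS(\nabla u))\quad\text{in }\mathcal D'(O).
\]
The next two lemmas adapt the arguments of \cite{Li,FNP}.

\begin{lem}\label{int}
Let $(\rho,u)$ be $M$-bounded on $U$, and let the momentum equation hold with some weight in an open set $O\subset U$. Put $\theta=\gamma/q$. Then every Lipschitz $\zeta\ge0$ with compact support in $O$ satisfies
\[
\iint\zeta\,p\rho^\theta\le C(M)\|\zeta\|_{W^{1,\infty}(O)} .
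\]
\end{lem}
\begin{proof}
Take a bounded $b\ge0$ as in \eqref{ren} with $b(\rho)+\rho|b'(\rho)|\le C(1+\rho^\theta)$. Let $W=\nabla\Delta^{-1}b(\rho)$, with the inverse taken in $\R^3$. Then $W$ is bounded in $L^\infty W^{1,q}(B)\subset L^\infty$, and
\[
\partial_tW=-\nabla\Delta^{-1}\dv(b(\rho)u)-\nabla\Delta^{-1}\big((\rho b'(\rho)-b(\rho))\dv u\big).
\]
By the Calder\'on--Zygmund and Sobolev inequalities, both terms are bounded in $L^2L^h(B)$, where $\frac1h=\frac1q+\frac1r$. By \eqref{exp}, $\rho u$ is bounded in $L^2L^{h'}$. Test the momentum equation with $\zeta W$, after mollifying $W$. Every term except $\iint\zeta p\,b(\rho)$ is at most $C(M)\|\zeta\|_{W^{1,\infty}}$, by these bounds and \eqref{hol}. Now let $b(\rho)\to\rho^\theta$ and use Fatou's lemma.
\end{proof}

Since $p^{\theta/\beta}\le C(1+\rho^\theta)$, the lemma bounds $p$ in $L^{1+\theta/\beta}_{loc}(O)$.

\begin{lem}\label{comp}
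Let $\eta\in L^\infty H^2\cap W^{1,\infty}L^2$ lie in the collar. Let $(\rho_n,u_n)$ be $M$-bounded on $U_n$, with $\delta_n\to\delta$. Suppose that each compact cylinder in $([0,T]\times B)\setminus\cI_\eta$ has one of two properties for all large $n$: either $\rho_n$ vanishes on it, or its interior lies in $U_n$ and the momentum equation holds there with some weight.
\begin{enumerate}
\item[(1)] Along a subsequence, $\rho_n\to\rho$ in $C_wL^\gamma$, $1_{U_n}u_n\wto u$ in $L^2L^r$, $\rho_nu_n\to\rho u$ in $C_wL^{2\gamma/(\gamma+1)}$, and $\rho_nu_n\otimes u_n\wto\rho u\otimes u$ in $L^1$.
\item[(2)] Assume in addition that $\rho_n(0)\to\rho(0)$ in $L^1$, that $\rho=0$ outside $Q_\eta$, and that \eqref{kin} holds. Assume also that, for large $n$, each compact subset of $Q_\eta$ lies in $U_n$ and the weight is $1$ near it. Then $\rho_n\to\rho$ in $L^1((0,T)\times B)$, $\rho\in C([0,T];L^1)$, and Definition \ref{def}(3) holds.
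\end{enumerate}
\end{lem}
\begin{proof}
(1) The continuity equation gives compactness of $\rho_n$ in $C_wL^\gamma$. Fix $t_0$ and $\varphi\in C_c^\infty(B\setminus\partial\Omega_{\eta(t_0)})$. The momentum flux on $U_n$ is bounded in $L^2L^1$, so $t\mapsto\int\rho_nu_n\cdot\varphi$ is equicontinuous at $t_0$. Such $\varphi$ are dense in the dual of $L^{2\gamma/(\gamma+1)}(B)$. Hence $\rho_nu_n$ is compact in $C_wL^{2\gamma/(\gamma+1)}$.

Since $\gamma>3/2$, both exponents exceed $6/5$. Thus $\rho_n$ and $\rho_nu_n$ converge in $C([0,T];H^{-1}(B))$. On cylinders of the second kind, $u_n$ converges weakly in $L^2H^1$, which identifies the limits of the products. On cylinders of the first kind there is nothing to prove. The products are equi-integrable and $\cI_\eta$ is a null set, so (1) follows.

(2) Let $T_j(\rho)=jT_1(\rho/j)$, where $T_1$ is smooth and concave, $T_1(\rho)=\rho$ for $\rho\le1$, and $T_1(\rho)=2$ for $\rho\ge3$. A bar denotes a weak limit along a diagonal subsequence. We use two published local results.

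\begin{enumerate}
\item[(F1)] On a cylinder, let $\rho_n$ be renormalized solutions bounded in $L^\infty L^\gamma$ with $\gamma>3/2$. Let $u_n$ be bounded in $L^2H^1$, $\rho_n|u_n|^2$ in $L^\infty L^1$, and $p_n$ in $L^b$ for some $b>1$. If the momentum equation holds with weight $1$, then
\[
\ov{pT_j}-\ov p\,\ov{T_j}=(2\mu+\lambda)\big(\ov{T_j\dv u}-\ov{T_j}\dv u\big).
\]
See \cite[Chapter 6]{Fe} and \cite[Section 4]{FNP}.
\item[(F2)] On an open subset of $\R^4$, let renormalized solutions satisfy $\rho_n\wto\rho$ in $L^1$ and $(u_n,\nabla u_n)\wto(u,\nabla u)$ in $L^2$. If $\sup_j\limsup_n\|T_j(\rho_n)-T_j(\rho)\|_{L^b}<\infty$ for some $b>2$, then $(\rho,u)$ is a renormalized solution on that set. See \cite[Lemma 3.8]{FN}.
\end{enumerate}

By Lemma \ref{int}, (F1) applies throughout $Q_\eta$. Put
\[
O_j=\limsup_n\iint_{Q_\eta}|T_j(\rho_n)-T_j(\rho)|^{\gamma+1},\qquad Z_j=\iint_{Q_\eta}\big(\ov{T_j\dv u}-\ov{T_j}\dv u\big).
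\]
The term $\delta_n\rho_n^\beta$ makes a nonnegative contribution to the left side of (F1). If $\delta>0$, this is because $\rho^\beta$ and $T_j$ are both nondecreasing. If $\delta=0$, the term tends to zero in $L^1_{loc}$ by Lemma \ref{int}. Next,
\[
|T_j(\rho_n)-T_j(\rho)|^{\gamma+1}\le(\rho_n^\gamma-\rho^\gamma)(T_j(\rho_n)-T_j(\rho)).
\]
Because $\ov{\rho^\gamma}\ge\rho^\gamma$ and $\ov{T_j}\le T_j(\rho)$, the local weak limit of the right side is at most $\ov{\rho^\gamma T_j}-\ov{\rho^\gamma}\,\ov{T_j}$. As $T_j$ is bounded, we may exhaust $Q_\eta$ by compact sets. Together with the Cauchy--Schwarz inequality this gives
\begin{equation}\label{osc}
O_j\le(2\mu+\lambda)Z_j\le C\,O_j^{1/(\gamma+1)} .
\end{equation}
So $\sup_jO_j<\infty$, and (F2) gives \eqref{ren} in $Q_\eta$.

For bounded $b$, test this equation with $G(\ell_\eta/d)\phi$, where $\phi\in C_c^\infty((0,T)\times\R^3)$. Letting $d\to0$ and using Lemma \ref{cut}, we obtain \eqref{ren} in $(0,T)\times\R^3$. For $b(\rho)=\rho$ it holds by (1). The regularization lemma of \cite{DL}, applied to $T_j(\rho)$ in cylinders inside the fluid domain, shows that $T_j(\rho)$ is continuous on $[0,T]$ with values in $L^1_{loc}$. The $L^\infty L^\gamma$ bound then gives $\rho\in C([0,T];L^1)$.

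The function $L_j(\rho)=\rho\int_1^\rho T_j(\sigma)\sigma^{-2}d\sigma$ is convex, and $\rho L_j'-L_j=T_j$. By approximation, \eqref{ren} yields
\[
\Big[\int_BL_j(\rho_n)\Big]_0^T=-\iint T_j(\rho_n)\dv u_n,\qquad \Big[\int_BL_j(\rho)\Big]_0^T=-\iint T_j(\rho)\dv u .
\]
Outside $Q_\eta$ we have $\rho_n\to0$ in $L^1$, so this region contributes nothing in the limit. Subtract the two identities, using convexity at $t=T$ and strong convergence at $t=0$. The result is
\[
Z_j\le\iint_{Q_\eta}\big(T_j(\rho)-\ov{T_j}\big)\dv u .
\]
The function $T_j(\rho)-\ov{T_j}$ is $O(j^{1-\gamma})$ in $L^1$ and bounded in $L^{\gamma+1}$, so it tends to zero in $L^2$. By \eqref{osc}, $O_j\to0$. Since $\|\rho_n-\rho\|_{L^1}\le\|T_j(\rho_n)-T_j(\rho)\|_{L^1}+Cj^{1-\gamma}$, the proof is complete.
\end{proof}

\subsection{The limit $N\to\infty$}
\begin{lem}\label{levelk}
For each $k$ there are $\eta_k\in C^1([0,T];X_k)$, $u_k\in L^2H_0^1(B)$ and $0\le\rho_k\in C([0,T];L^1)$, with $m_k=\rho_ku_k$ weakly continuous, which take the initial values $(\rho_{0,k},m_{0,k},\eta_{0,k},P_kv_0)$ and have the following properties.
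\begin{enumerate}
\item[(1)] $\eta_k$ lies in the collar, $\rho_k(t)$ vanishes outside $\Omega_{\eta_k(t)}$, and \eqref{kin} and Definition \ref{def}(3) hold.
\item[(2)] With $\bT_k=\rho_ku_k\otimes u_k+p_k(\rho_k)I-a_{\eta_k}\bS(\nabla u_k)$, one has $\partial_tm_k+\dv\bT_k=0$ in $((0,T)\times B)\setminus\cI_{\eta_k}$.
\item[(3)] For all $t\in[0,T]$ and $\psi\in X_k$,
\begin{gather}
\Big[(\partial_t\eta_k,\psi)+\int_Bm_k\cdot\psi e\Big]_0^t=\int_0^t\Big(\int_B\bT_k:\nabla(\psi e)-\langle K'(\eta_k),\psi\rangle\Big),\label{momk}\\
F_k(\rho_k,m_k)(t)+\tfrac12\|\partial_t\eta_k(t)\|^2+K(\eta_k(t))+\int_0^t\!\!\int_Ba_{\eta_k}\bS(\nabla u_k):\nabla u_k\le E_k^0 .\label{enk}
\end{gather}
\end{enumerate}
\end{lem}
\begin{proof}
We index the output of the scheme by $N$ and omit $k$. Constants may depend on $k$. By Lemmas \ref{disc} and \ref{mis}, $\eta_N$ is uniformly Lipschitz with values in $X_k$. Along a subsequence, $\eta_N$ and the step functions $\eta^{n+1}$ converge uniformly to a Lipschitz $\eta$. Since the weight is at least $1/k$, $u_N$ is bounded in $L^2H_0^1(B)$. Thus Lemma \ref{comp}(1) applies with $U_N=(0,T)\times B$.

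By \eqref{e3}, $v-w^{n+1}\nu=O(\sqrt{\dt})$ in $L^2L^2$, while the step functions $w^{n+1}$ converge weakly to $\partial_t\eta$. Integration in $z$ gives
\[
\|f\circ\Phi_{\eta_1}-f\circ\Phi_{\eta_2}\|\le C\|\eta_1-\eta_2\|_\infty^{1/2}\|\nabla f\|_{L^2(B)} .
\]
Hence the limit satisfies \eqref{kin}. Test its continuity equation with $G(-\ell_\eta/d)$, which at $t=0$ vanishes on the support of $\rho_{0,k}$. As $\rho\in L^2$, Lemma \ref{cut} shows that $\rho(t)=0$ outside $\Omega_{\eta(t)}$. Now Lemma \ref{comp}(2) gives $\rho_N\to\rho$ in $L^1$, and (1) follows.

To control the pressure near the shell, insert $\varphi=-\max\{-d,\min\{d,\ell_{\eta_N}\}\}\,e$ in \eqref{FSP} and sum over $n$. With $\Lambda=\{|\ell_{\eta_N}|<d\}$ we have
\[
|\varphi|\le d,\qquad \dv\varphi\ge1_\Lambda-Cd,\qquad|\partial_t\varphi|+|\nabla\varphi|\le C(d+1_\Lambda),\qquad|\varphi\circ\Phi_{\eta^{n+1}}|\le C\dt\ \text{ on }I_n .
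\]
Therefore
\[
\iint_\Lambda p_k(\rho_N)\le C\Big(d+\sqrt{\dt}+\iint_\Lambda\big(\rho_N|u_N|+\rho_N|u_N|^2+|\nabla u_N|\big)\Big).
\]
The last integrand is equi-integrable and $|\Lambda|\le Cd$. Together with Lemma \ref{int} and the $L^\infty L^1$ bound, this shows that $p_k(\rho_N)\to p_k(\rho)$ in $L^1(0,T;L^1_{loc}(B))$. The weights converge uniformly, so $\bT_N\wto\bT$ in the same space. This proves (2).

Let $t_n\to t$ in \eqref{mom}. It follows that $P_k(v^n\cdot\nu)$ converges, for every $t$, to a continuous function of $t$. By Lemma \ref{mis} this function is $\partial_t\eta$. We obtain $\eta\in C^1$, $\partial_t\eta(0)=P_kv_0$ and \eqref{momk}. Finally, \eqref{enk} follows from \eqref{e3} by lower semicontinuity.
\end{proof}

\subsection{The pressure up to the shell}
In this subsection $\eta$ is any displacement in the collar with
\begin{equation}\label{etaM}
\|\eta\|_{L^\infty H^2}+\|\partial_t\eta\|_{L^\infty L^2}+\|\partial_t\eta\|_{L^2L^s}\le M .
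\end{equation}
For $0<\tau\le1$ and $a\le b$, the heat semigroup of the closed surface $\Sigma$ maps $L^a$ to $L^b$ with norm at most $C\tau^{1/b-1/a}$. It is bounded on $H^2$, and $\|\nabla e^{\tau\Delta}f\|_\infty\le C\tau^{-1/2}\|f\|_\infty$. In particular,
\[
\|e^{\tau\Delta}f-f\|_\infty\le\int_0^\tau\|e^{\sigma\Delta}\Delta f\|_\infty\,d\sigma\le C\sqrt\tau\,\|f\|_{H^2}.
\]
So we can choose $c=c(M)\in(0,1]$ such that $\cH_d=e^{cd^2\Delta}$ satisfies
\begin{equation}\label{heat}
\|\cH_df-f\|_\infty\le\frac d{4M}\|f\|_{H^2},\qquad\|\cH_df\|_{L^r}\le Cd^{\frac2r-\frac2s}\|f\|_{L^s}.
\end{equation}
Our cut-off functions are
\[
\zeta_d=G\big(\ell_{\cH_d\eta}/d\big).
\]

\begin{lem}\label{zeta}
We have $\zeta_d=0$ where $\ell_\eta\le d/4$, and $\zeta_d=1$ where $\ell_\eta\ge4d$. Moreover $-d\,\partial_z\zeta_d\ge c_0\,1_{\{d\le\ell_\eta\le2d\}}$ for some $c_0>0$, and $\|\zeta_d\|_{W^{1,\infty}}\le Cd^{-2}$. With $\alpha=\min\{\frac1q,\frac3r-\frac2s\}>0$,
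\begin{equation}\label{key}
\|d\,\nabla\zeta_d\|_{L^\infty L^q}+\|d\,\partial_t\zeta_d\|_{L^2L^r}\le Cd^\alpha .
\end{equation}
\end{lem}
\begin{proof}
The first three claims follow from $|\ell_{\cH_d\eta}-\ell_\eta|\le d/4$. Next,
\[
|d\,\nabla\zeta_d|\le C(1+|\nabla\cH_d\eta|)1_{\{0<\ell_\eta<4d\}},\qquad|d\,\partial_t\zeta_d|\le C|\cH_d\partial_t\eta|\,1_{\{0<\ell_\eta<4d\}} .
\]
Both right sides are at most $C/d$, which gives the Lipschitz bound. For a function $f$ of $y$ alone, Fubini's theorem gives
\begin{equation}\label{layer}
\|f\,1_{\{0<\ell_\eta<4d\}}\|_{L^b(B)}\le Cd^{1/b}\|f\|_{L^b(\Sigma)} .
\end{equation}
Taking $b=q$ and using $H^2\subset W^{1,q}$, we bound the first term of \eqref{key} by $Cd^{1/q}$. Taking $b=r$ and using \eqref{heat}, we bound the second by $Cd^{\frac1r+\frac2r-\frac2s}\|\partial_t\eta\|_{L^2L^s}$. This exponent is positive because $s>2r/3$.
\end{proof}

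\begin{lem}\label{press}
Let $\eta$ satisfy \eqref{etaM}. Let $(\rho,u)$ be $M$-bounded on $Q_\eta$, and let the momentum equation hold in $Q_\eta$ with weight $1$. Then, for some $\kappa=\kappa(\gamma)>0$,
\[
\iint_{\{0<\ell_\eta<d\}}p\le C(M)\,d^\alpha,\qquad\iint_{Q_\eta}p\rho^\kappa\le C(M).
\]
\end{lem}
\begin{proof}
Let $\vartheta\in C_c^\infty(0,T)$ with $0\le\vartheta\le1$ and $\int|\vartheta'|\le2$. The field $\varphi=-d\,\vartheta\zeta_de$ is Lipschitz and has compact support in $Q_\eta$. It satisfies $|\varphi|\le d$ and $\dv\varphi\ge c_0\vartheta1_{\{d\le\ell_\eta\le2d\}}-Cd$. Test the momentum equation with $\varphi$ and let $\vartheta\uparrow1$. By \eqref{hol} and \eqref{key},
\[
c_0\iint_{\{d\le\ell_\eta\le2d\}}p\le Cd+\|\rho u\|_{L^2L^{r'}}\|d\,\partial_t\zeta_d\|_{L^2L^r}+C\big\|\rho|u|^2+1_{Q_\eta}|\nabla u|\big\|_{L^1L^{q'}}\|d\,\nabla\zeta_d\|_{L^\infty L^q}\le Cd^\alpha .
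\]
Summing over $d/2,d/4,\dots$ proves the first estimate.

Next apply Lemma \ref{int} to $\zeta_d$ times a Lipschitz cut-off in time which equals $1$ on $[d,T-d]$. The two remaining time intervals are handled by the $L^\infty L^1$ bound, and the set $\{\ell_\eta<4d\}$ by the first estimate. For small $d$ and $R\ge1$ we find
\[
\iint_{\{\rho>R\}}p\le Cd+Cd^\alpha+Cd^{-2}R^{-\theta}.
\]
For large $R$, the choice $d=R^{-\theta/(2+\alpha)}$ bounds this by $CR^{-2\kappa}$, where $2\kappa=\alpha\theta/(2+\alpha)$. Summation over dyadic $R$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The displacement of a weak solution is continuous. So $[0,T]$ splits into finitely many intervals, on each of which $\eta$ lies in a single collar. On these intervals, Definition \ref{def} and Lemma \ref{korn}(1) supply the hypotheses of Lemma \ref{press} with $p=\rho^\gamma$.
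\end{proof}

\subsection{The limit $k\to\infty$}
\begin{lem}\label{conv}
Along a subsequence, $(\rho_k,u_k,\eta_k)$ converges to a triple $(\rho,u,\eta)$ which satisfies Definition \ref{def}(1)--(3) and \eqref{etaM}. With $\bT$ as in \eqref{NS}, extended by zero outside $Q_\eta$,
\begin{gather*}
\eta_k\to\eta\ \text{ uniformly},\qquad\partial_t\eta_k\to\partial_t\eta\ \text{ in }L^2L^2,\qquad K'(\eta_k)\overset*\wto\xi\ \text{ in }L^\infty H^{-2}(\Gamma),\\
m_k\to m\ \text{ in }C_wL^{2\gamma/(\gamma+1)},\qquad\bT_k\wto\bT\ \text{ in }L^1((0,T)\times B).
\end{gather*}
Moreover $\partial_tm+\dv\bT=0$ in $Q_\eta$, and for all $t\in[0,T]$ and $\psi\in H_0^2(\Gamma)$,
\begin{equation}\label{momlim}
\Big[(\partial_t\eta,\psi)+\int_Bm\cdot\psi e\Big]_0^t=\int_0^t\Big(\int_B\bT:\nabla(\psi e)-\langle\xi,\psi\rangle\Big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{enk} and (A2), $\eta_k$ is bounded in $L^\infty H^2\cap W^{1,\infty}L^2$. Hence a subsequence converges uniformly and in $C_wH^2$. By (A1), $K'(\eta_k)$ has a weak$^*$ limit $\xi$. Since $\mu+\lambda>0$, Lemma \ref{korn}(2) bounds $\nabla u_k$ in $L^2(Q_{\eta_k})$. By Lemma \ref{korn}(1), there is then $M$ independent of $k$ such that $(\rho_k,u_k)$ is $M$-bounded on $Q_{\eta_k}$, $\eta_k$ satisfies \eqref{etaM}, and $\|\partial_t\eta_k\|_{L^2H^{1/4}}\le M$. So Lemma \ref{comp}(1) applies with $U_k=Q_{\eta_k}$, and $1_{Q_{\eta_k}}\nabla u_k\wto1_{Q_\eta}\nabla u$ in $L^2$.

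On $(0,T)\times\cN$, let $\tilde u_k$ equal $u_k$ below the shell and $\partial_t\eta_k\,\nu$ above it. By \eqref{kin}, $\tilde u_k$ and $\partial_z\tilde u_k$ are bounded in $L^2$. The weak limit equals $u$ below the limit shell and $\partial_t\eta\,\nu$ above it, and it has a $z$-derivative in $L^2$. This proves \eqref{kin} for the limit.

Lemma \ref{comp}(2) now gives $\rho_k\to\rho$ in $L^1$ and Definition \ref{def}(3). By Lemma \ref{press}, $p_k(\rho_k)$ is bounded in $L^{1+\kappa/\beta}((0,T)\times B)$. Along a subsequence it converges a.e.\ to $\rho^\gamma$, hence also in $L^1$. The exterior stress disappears, since
\[
\int_0^T\!\!\int_{B\setminus\Omega_{\eta_k}}a_{\eta_k}|\bS(\nabla u_k)|\le C(E_k^0)^{1/2}\Big(\int_0^T\!\!\int_{B\setminus\Omega_{\eta_k}}a_{\eta_k}\Big)^{1/2}\le Ck^{-1/2}.
\]
Thus $\bT_k\wto\bT$ in $L^1$, and the momentum equation holds in $Q_\eta$.

For $\psi\in\bigcup_jX_j$, identity \eqref{momk} shows that $(\partial_t\eta_k(t),\psi)$ converges for every $t$ to a continuous function of $t$. Hence $\partial_t\eta\in C_wL^2$, $\partial_t\eta(0)=v_0$, and $\partial_t\eta_k(t)\wto\partial_t\eta(t)$ in $L^2$ for every $t$. We also obtain \eqref{momlim}. It extends to $\psi\in H_0^2(\Gamma)$ by density, because $\bT\in L^b$ for some $b>1$.

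By dominated convergence, $\partial_t\eta_k\to\partial_t\eta$ in $L^2H^{-1}(\Sigma)$. Interpolation with the bound in $L^2H^{1/4}$ gives convergence in $L^2L^2$. Finally, \eqref{energy} follows for every $t$ from \eqref{enk}, by convexity and Remark \ref{lsc}.
\end{proof}

\section{Proof of the main result}
It remains to admit general test functions, to show that $\xi=K'(\eta)$, and to continue the solution. From now on we increase $q$ so that $\bT_k,\bT\in L^1L^{q'}$. Conditions \eqref{exp} and Lemma \ref{zeta} remain valid, with a possibly smaller $\alpha>0$.

\subsection{Construction of test functions}
For an open set $U\subset(0,T)\times B$, let $\mathcal Y(U)$ be the space of continuous fields $\varphi$ with compact support in $(0,T)\times B$ whose derivatives in $U$ satisfy $1_U\partial_t\varphi\in L^2L^r$ and $1_U\nabla\varphi\in L^\infty L^q$. Put
\[
\cL(\varphi)=\iint_{Q_\eta}\big(m\cdot\partial_t\varphi+\bT:\nabla\varphi\big),\qquad\cL_k(\varphi)=\int_0^T\!\!\int_B\big(m_k\cdot\partial_t\varphi+\bT_k:\nabla\varphi\big).
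\]
By \eqref{hol}, these are defined on $\mathcal Y(Q_\eta)$ and $\mathcal Y((0,T)\times B)$, respectively.

\begin{lem}\label{zero}
If $\varphi\in\mathcal Y(Q_\eta)$ vanishes on $\cI_\eta$, then $\cL(\varphi)=0$. If $\varphi\in\mathcal Y((0,T)\times B)$ vanishes on $\cI_{\eta_k}$, then $\cL_k(\varphi)=0$.
\end{lem}
\begin{proof}
Replace each component $\varphi_i$ by $\operatorname{sign}(\varphi_i)(|\varphi_i|-\varepsilon)_+$. The new field vanishes near the interface. By mollification and the momentum equation, the functional vanishes on it. Its derivatives $1_{\{|\varphi_i|>\varepsilon\}}\nabla_{t,x}\varphi_i$ converge a.e.\ to $\nabla_{t,x}\varphi_i$ as $\varepsilon\to0$, and dominated convergence applies.
\end{proof}

Let $\mathcal Z$ be the space of $\psi\in L^\infty H_0^2(\Gamma)$ which have compact support in $t\in(0,T)$ and satisfy $\partial_t\psi\in L^2L^s$. Its norm is $\|\psi\|_{L^\infty H^2}+\|\partial_t\psi\|_{L^2L^s}$, and its elements are continuous. For $\psi\in\mathcal Z$ the field $\psi e$ need not belong to $\mathcal Y(Q_\eta)$, because $s<r$. We therefore extend each dyadic piece of $\psi$ only to a depth comparable to its own scale. With $d_j=2^{-j}L/4$ and $\psi_j=\cH_{d_j}\psi$, set
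\begin{equation}\label{ext}
\cE\psi=\Big(\psi_0+\sum_{j\ge0}(\psi_{j+1}-\psi_j)(1-\zeta_{d_j})\Big)e .
\end{equation}

\begin{lem}\label{extension}
For $\psi\in\mathcal Z$ we have $\cE\psi\in\mathcal Y(Q_\eta)$, $(\cE\psi)\circ\Phi_\eta=\psi\nu$, and
\[
\|1_{Q_\eta}\partial_t\cE\psi\|_{L^2L^r}+\|1_{Q_\eta}\nabla\cE\psi\|_{L^\infty L^q}\le C\|\psi\|_{\mathcal Z}.
\]
If $\psi^\varepsilon$ is bounded in $\mathcal Z$ and converges uniformly to $\psi\in\mathcal Z$, then $\cL(\cE\psi^\varepsilon)\to\cL(\cE\psi)$.
\end{lem}
\begin{proof}
Put $f_j=\psi_{j+1}-\psi_j$. By \eqref{heat},
\[
\|f_j\|_\infty\le Cd_j\|\psi\|_{\mathcal Z},\qquad\|\nabla f_j\|_{L^\infty L^q}\le C\|\psi\|_{\mathcal Z},\qquad\|\partial_tf_j\|_{L^2L^r}\le Cd_j^{\frac2r-\frac2s}\|\psi\|_{\mathcal Z}.
\]
So the series converges uniformly. On $\cI_\eta$ every $\zeta_{d_j}$ vanishes, and the sum telescopes to $\psi$.

Inside $Q_\eta$, the $j$-th term is supported in $\{0<\ell_\eta<4d_j\}$. If a derivative falls on $f_j$ we use \eqref{layer}. If it falls on $\zeta_{d_j}$ we use \eqref{key} and the bound on $\|f_j\|_\infty$. In both cases the contribution is at most $Cd_j^\alpha\|\psi\|_{\mathcal Z}$, which is summable. The term $\psi_0e$ is controlled by \eqref{heat}, and derivatives of $e$ are harmless. This proves the estimate.

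For the last claim, each term of \eqref{ext} depends continuously on $\psi$ in the uniform norm, and the tails are uniformly small. Hence $\cE\psi^\varepsilon\to\cE\psi$ uniformly. By the estimate, the derivatives converge weakly in $L^2L^r$ and weakly$^*$ in $L^\infty L^q$.
\end{proof}

\subsection{Passage to the limit}
\begin{lem}\label{general}
If $\psi\in\mathcal Z$, $\varphi\in\mathcal Y(Q_\eta)$ and $\varphi\circ\Phi_\eta=\psi\nu$, then
\begin{equation}\label{gen}
\cL(\varphi)+\int_0^T(\partial_t\eta,\partial_t\psi)=\int_0^T\langle\xi,\psi\rangle .
\end{equation}
\end{lem}
\begin{proof}
Multiply \eqref{momlim} by $\vartheta'(t)$, with $\vartheta\in C_c^\infty(0,T)$, and integrate. By the density of finite sums of products, \eqref{gen} holds for the pair $(\psi e,\psi)$ whenever $\psi\in C_c^1((0,T);H_0^2(\Gamma))$. For such $\psi$, the field $\cE\psi-\psi e$ belongs to $\mathcal Y(Q_\eta)$ and vanishes on $\cI_\eta$. By Lemma \ref{zero}, \eqref{gen} holds for $(\cE\psi,\psi)$.

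Mollification in time and Lemma \ref{extension} extend this to all $\psi\in\mathcal Z$. A second application of Lemma \ref{zero} gives $\cL(\varphi)=\cL(\cE\psi)$.
\end{proof}

\begin{lem}\label{minty}
We have $\eta_k\to\eta$ in $L^2H^2$ and $\xi=K'(\eta)$.
\end{lem}
\begin{proof}
Let $0\le\vartheta\in C_c^\infty(0,T)$ and $\varphi=\vartheta ze$. This smooth field does not depend on $k$, and its trace on the $k$-th shell is $\vartheta\eta_k\nu$. Use \eqref{momk} with the time-dependent function $\vartheta\eta_k\in C_c^1((0,T);X_k)$. By Lemma \ref{zero}, $\cL_k(\vartheta\eta_ke)=\cL_k(\varphi)$, so
\[
\int_0^T\vartheta\langle K'(\eta_k),\eta_k\rangle=\cL_k(\varphi)+\int_0^T\big(\partial_t\eta_k,\partial_t(\vartheta\eta_k)\big).
\]
By Lemma \ref{conv}, the right side converges to $\cL(\varphi)+\int_0^T(\partial_t\eta,\partial_t(\vartheta\eta))$. Since $\vartheta\eta\in\mathcal Z$, Lemma \ref{general} identifies this limit with $\int_0^T\vartheta\langle\xi,\eta\rangle$. Together with the weak convergence of $\eta_k$ and $K'(\eta_k)$, we get
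\[
\int_0^T\vartheta\,\langle K'(\eta_k)-K'(\eta),\eta_k-\eta\rangle\to0 .
\]
By (A3) and the uniform convergence, $\int_0^T\vartheta\|\eta_k-\eta\|_{H^2}^2\to0$. The bound in $L^\infty H^2$ removes $\vartheta$, and (A1) gives $\xi=K'(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $(\varphi,\psi)$ be as in Definition \ref{def}(4). We may cut off $\varphi$ near $\partial B$. Since $|\partial_t\psi|\le C(1+|\partial_t\eta|)$, Lemma \ref{general} applies to $(\vartheta\varphi,\vartheta\psi)$ for every $\vartheta\in C_c^\infty(0,T)$. The bracket on the left of \eqref{weak} is continuous in $t$, so \eqref{weak} follows from Lemma \ref{minty}. We have thus constructed a weak solution on $[0,T]$. By Lemma \ref{disc}, $T$ depends only on the collar and on an upper bound for $E(0)$.

The final values of a weak solution again satisfy the hypotheses of the theorem, with energy at most $E(0)$. By the continuity in time required in Definition \ref{def}, weak solutions on adjacent intervals can be glued. At the $j$-th restart, let $h_j>0$ be the supremum of those $h\le1$ for which a solution with the current data exists on an interval of length $h$. Continue by a solution of length $h_j/2$. This defines a solution on $[0,T^*)$, where $T^*=\sum_jh_j/2$.

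Suppose that $T^*<\infty$ and that $J(\cdot,\eta)$ stays away from zero. By \eqref{energy} and (A2), $\eta$ is Lipschitz in $L^2$ and bounded in $H^2$. It therefore converges uniformly to some $\eta_*$ as $t\uparrow T^*$, and $J(\cdot,\eta_*)>0$.

Assume that $\Phi_{\eta_*}$ is injective. By compactness, $\Phi$ is then a diffeomorphism on $\{|z-\eta_*|<5L\}$ for some $L\in(0,1]$. Choose a smooth $\bar\eta$ with $\|\bar\eta-\eta_*\|_\infty<L/2$, and define $\cN$ accordingly. For $t$ near $T^*$ we have $\|\eta(t)-\bar\eta\|_\infty<L$. As $\Omega_{\eta(t)}$ lies on the lower side of its boundary, $\Omega_{\eta(t)}\cap\cN=\{z<\eta(t)\}$. Hence $D=(\Omega_{\eta(t)}\setminus\cN)\cup\{z<\bar\eta\}$ completes $(\bar\eta,L)$ to a collar, and this collar serves for all late restarts. Then $h_j$ is bounded away from zero, which contradicts $T^*<\infty$. So $\Phi_{\eta_*}$ is not injective.
\end{proof}

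\begin{rem}
The condition $\gamma>3/2$ enters only through \eqref{exp} and Lemma \ref{comp}, that is, through the convective term, as in \cite{FNP}. We make no claim for $\gamma\le3/2$. In that range one would also have to exclude concentration of $\rho u\otimes u$ on the shell.
\end{rem}

\subsection*{Appendix A: The shell models}
\textbf{The nonlinear Koiter shell.} For normal displacements, the energy of \cite{CR}, which is used in \cite{MS,BS2}, is
\[
K(\eta)=\int_\Gamma\mathcal A_1\mathsf G(\eta):\mathsf G(\eta)+\mathcal A_2\mathsf R(\eta):\mathsf R(\eta).
\]
Here $\mathcal A_1,\mathcal A_2$ are bounded, symmetric and uniformly positive definite on symmetric tensors. In local coordinates,
\[
\mathsf G_{ij}=\partial_i\Phi_\eta\cdot\partial_j\Phi_\eta-\partial_i\Phi_0\cdot\partial_j\Phi_0,\qquad
\mathsf R_{ij}=\frac{\partial_{ij}\Phi_\eta\cdot(\partial_1\Phi_\eta\times\partial_2\Phi_\eta)}{|\partial_1\Phi_0\times\partial_2\Phi_0|}-\partial_{ij}\Phi_0\cdot\nu .
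\]
Expanding, we find
\[
\mathsf G_{ij}=\partial_i\eta\,\partial_j\eta+2\eta\,\partial_i\nu\cdot\partial_j\Phi_0+\eta^2\,\partial_i\nu\cdot\partial_j\nu,\qquad\mathsf R=J(y,\eta)\nabla^2\eta+\mathsf P(y,\eta,\nabla\eta),
\]
where $\mathsf P$ is polynomial in $(\eta,\nabla\eta)$ and at most quadratic in $\nabla\eta$. Both $\mathsf G$ and $\mathsf R$ are continuous polynomial maps from $H^2$ to $L^2$, so (A1) holds.

Since $\operatorname{tr}\mathsf G\ge|\nabla\eta|^2-C|\eta|$, bounds on $K(\eta)$ and $\|\eta\|$ control $\eta$ in $W^{1,4}\subset L^\infty$. They therefore control $\mathsf P$, and hence $J\nabla^2\eta$, in $L^2$. This gives (A2).

For (A3), let $f=\eta_1-\eta_2$. On bounded sets of $H^2$ we have, with errors measured in $L^2$,
\begin{gather*}
\mathsf R(\eta_1)-\mathsf R(\eta_2)=J(\cdot,\eta_1)\nabla^2f+O(\|f\|_{W^{1,4}}),\qquad\mathsf R'(\eta_1)f=J(\cdot,\eta_1)\nabla^2f+O(\|f\|_{W^{1,4}}),\\
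(\mathsf R'(\eta_1)-\mathsf R'(\eta_2))f=O(\|f\|_{W^{1,4}}\|f\|_{H^2}).
\end{gather*}
The same relations hold for $\mathsf G$ without the leading terms. Hence
\[
\langle K'(\eta_1)-K'(\eta_2),f\rangle\ge c\|\nabla^2f\|^2-C\|f\|_{W^{1,4}}\|f\|_{H^2},
\]
and (A3) follows from $\|f\|_{W^{1,4}}\le\varepsilon\|f\|_{H^2}+C_\varepsilon\|f\|$.

\medskip\noindent
\textbf{The linear Koiter shell.} The model of \cite{LR,BS1} replaces $\mathsf G$ and $\mathsf R$ by their linear parts. The same computation applies with $1$ in place of $J$.

\medskip\noindent
\textbf{Semilinear plates.} Let $\Gamma$ be a flat part of $\Sigma$ and $K(\eta)=\frac12\|\Delta\eta\|^2+\Pi(\eta)$. Suppose that $\Pi'$ is Lipschitz on bounded sets from $H_0^{2-\varepsilon}$ to $H^{-2}$, and that $\Pi(\eta)\ge-c_1\|\Delta\eta\|^2-C$ with $c_1<1/2$. Then (A1) and (A2) are immediate, and (A3) follows by interpolation. The Kirchhoff, von K\'arm\'an and Berger plates have these properties, see \cite[Appendix A]{TW}.

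\subsection*{Appendix B: Proof of Lemma \ref{fsp}}
Write $a=a_{\eta^{n+1}}$. This weight is smooth, positive and independent of time. For $a\equiv1$ and without the surface term, the solution is constructed in \cite[Sections 2--3]{FNP}. There one adds $\varepsilon\Delta\rho$ to the continuity equation and the matching term $\varepsilon\nabla u\nabla\rho$ to the momentum equation, solves by a Galerkin method for $u$, and lets $\varepsilon\to0$. Our problem differs only in that the viscous form is replaced by
\[
\mathcal B(u,\varphi)=\int_Ba\,\bS(\nabla u):\nabla\varphi+\frac1{\dt}\big(u\circ\Phi_{\eta^{n+1}}-w^{n+1}\nu,\ \varphi\circ\Phi_{\eta^{n+1}}\big).
\]
At level $\varepsilon$ we use smooth data with positive density, chosen so that $\rho$ converges in $L^\beta$ and $m/\sqrt\rho$ converges in $L^2$. The viscous form enters the construction at three points.

\emph{(i) The Galerkin limit and the energy.} The form $\mathcal B$ is affine in $u$, and its linear part is bounded and coercive on $H_0^1(B)$. So the Galerkin solutions obey the same bounds as in \cite{FNP}, and $\mathcal B$ passes to weak limits. Moreover,
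\[
\mathcal B(u,u)=\int_Ba\,\bS(\nabla u):\nabla u+\frac1{2\dt}\big(\|v\|^2+\|v-w^{n+1}\nu\|^2-\|w^{n+1}\|^2\big)
\]
is convex in $u$. Hence \eqref{e2} holds in the limit for a.e.\ $t$. It holds for all $t$ by the weak continuity of $(\rho,m)$.

\emph{(ii) The bound on $\rho_\varepsilon$ in $L^{\beta+1}(I_n\times B)$.} This bound comes from a Bogovskii test function, which is bounded in $L^\infty W_0^{1,\beta}(B)$. The contribution of $\mathcal B$ is bounded, because $\mathcal B(u_\varepsilon,\cdot)$ is bounded in $L^2H^{-1}(B)$.

\emph{(iii) The effective viscous flux.} One tests with $\phi W_\varepsilon$, where $\phi$ is smooth with compact support and $W_\varepsilon=\nabla\Delta^{-1}(1_B\rho_\varepsilon)$. The result is compared with the limit equation tested with $\phi W$, where $W=\nabla\Delta^{-1}(1_B\rho)$. Since $\rho_\varepsilon\to\rho$ in $C_wL^\beta$, we have $W_\varepsilon\to W$ uniformly. Hence the surface term and the viscous term containing $\nabla\phi$ converge to their counterparts. With $g=a\phi$, integration by parts turns the remaining viscous term into
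\[
\int_Bg\,\bS(\nabla u_\varepsilon):\nabla W_\varepsilon=(2\mu+\lambda)\int_Bg\rho_\varepsilon\dv u_\varepsilon+2\mu\int_B\big(\rho_\varepsilon u_\varepsilon\cdot\nabla g-(u_\varepsilon\otimes\nabla g):\nabla W_\varepsilon\big).
\]
After integration in time, the last integral converges to its counterpart too. Indeed, $\rho_\varepsilon$ and $\nabla W_\varepsilon$ converge in $C(I_n;H^{-1}(B))$, and $u_\varepsilon$ converges weakly in $L^2H_0^1(B)$. All other terms are those of \cite{FNP}. We conclude that
\[
\ov{p_k(\rho)\rho}-\ov{p_k(\rho)}\,\rho=(2\mu+\lambda)\,a\,\big(\ov{\rho\dv u}-\rho\dv u\big).
\]
The left side is nonnegative and $a>0$, so $\ov{\rho\dv u}\ge\rho\dv u$. The continuity equations are unchanged, and as in \cite{FNP} they give
\[
\int_B\big(\ov{\rho\log\rho}-\rho\log\rho\big)(t)\le\int_{t_n}^t\!\int_B\big(\rho\dv u-\ov{\rho\dv u}\big)\le0 .
\]
By strict convexity, $\rho_\varepsilon\to\rho$ in $L^1$, so $\ov{p_k(\rho)}=p_k(\rho)$. This proves \eqref{FSP} for smooth $\varphi$. Mollification extends it to Lipschitz $\varphi$.\qed

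\begin{thebibliography}{99}\footnotesize
\bibitem{BS1} D. Breit, S. Schwarzacher, Compressible fluids interacting with a linear-elastic shell, Arch. Ration. Mech. Anal. 228 (2018), 495--562.
\bibitem{BS2} D. Breit, S. Schwarzacher, Navier--Stokes--Fourier fluids interacting with elastic shells, arXiv:2101.00824.
\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, J. Math. Fluid Mech. 7 (2005), 368--404.
\bibitem{CR} P. G. Ciarlet, A. Roquefort, Justification of a two-dimensional nonlinear shell model of Koiter's type, Chinese Ann. Math. Ser. B 22 (2001), 129--144.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{Fe} E. Feireisl, Dynamics of Viscous Compressible Fluids, Oxford University Press, 2004.
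\bibitem{FKNNS} E. Feireisl, O. Kreml, \v S. Ne\v casov\'a, J. Neustupa, J. Stebel, Weak solutions to the barotropic Navier--Stokes system with slip boundary conditions in time dependent domains, J. Differential Equations 254 (2013), 125--140.
\bibitem{FN} E. Feireisl, A. Novotn\'y, Singular Limits in Thermodynamics of Viscous Fluids, Birkh\"auser, 2009.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{Gr} C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, SIAM J. Math. Anal. 40 (2008), 716--737.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.
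\bibitem{Ku} P. Kuku\v cka, On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains, Math. Methods Appl. Sci. 32 (2009), 1428--1451.
\bibitem{LR} D. Lengeler, M. R\r u\v zi\v cka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, Arch. Ration. Mech. Anal. 211 (2014), 205--255.
\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{LMN} Yadong Liu, S. Mitra, \v S. Ne\v casov\'a, Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions, arXiv:2405.09908.
\bibitem{LZ} Yanlin Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.
\bibitem{MMNRT} V. M\'acha, B. Muha, \v S. Ne\v casov\'a, A. Roy, S. Trifunovi\'c, Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange, arXiv:2109.11096.
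\bibitem{MC} B. Muha, S. \v Cani\'c, Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls, Arch. Ration. Mech. Anal. 207 (2013), 919--968.
\bibitem{MS} B. Muha, S. Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 1369--1412.
\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\bibitem{TW} S. Trifunovi\'c, Y.-G. Wang, Existence of a weak solution to the fluid-structure interaction problem in 3D, J. Differential Equations 268 (2020), 1495--1531.
\bibitem{TW2} S. Trifunovi\'c, Y.-G. Wang, On the interaction problem between a compressible viscous fluid and a nonlinear thermoelastic plate, arXiv:2010.01639.
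\end{thebibliography}
\end{document}
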